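# A short proof of Etingof's theorem on the Casimirs of the Goldman Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof proved that the Poisson center of the symmetric algebra of the Goldman Lie algebra of a closed surface is generated by the trivial loop. We give an elementary proof. A curve that crosses a simple closed geodesic α has a unique representative made of paths along α and arcs perpendicular to α. The bracket with α adds one turn to one of the paths along α. Adding this turn where the twisting is already largest gives a term that cannot cancel. The argument also determines the centralizer of a single simple closed geodesic.

## 1. Introduction

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Its Goldman Lie algebra $L$ has a $\mathbb C$-basis $e_\gamma$ indexed by the free homotopy classes of oriented closed curves. For curves in general position,
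$$[e_\alpha,e_\gamma]=\sum_{p\in\alpha\cap\gamma}\varepsilon_p\,e_{\alpha*_p\gamma},$$
where $\varepsilon_p=\pm1$ is the sign of the crossing, and $\alpha*_p\gamma$ is $\gamma$ with a copy of $\alpha$ inserted at $p$ [Go]. The Leibniz rule extends this to a Poisson bracket on the polynomial ring $S^\bullet L=\mathbb C[e_\gamma]$. The trivial loop $e_1$ is clearly central.

**Theorem 1** (Etingof [E]). *The Poisson center of $S^\bullet L$ is $\mathbb C[e_1]$.*

In particular, the center of $L$ is $\mathbb Ce_1$, as Chas and Sullivan had conjectured.

### Earlier proofs

Etingof maps $S^\bullet L$ onto the rings of functions on the $GL_N$ character varieties of $\Sigma$. He uses that these are reduced, irreducible and generically symplectic. He also uses the first fundamental theorem of invariant theory and the conjugacy separability of surface groups.

Kabiraj [K1] computed the center of $L$ by quasi-geodesic estimates for brackets with high powers of simple curves. Chas and Kabiraj [CK] introduced a more direct method for undirected curves, and Kabiraj [K2, Theorem 6.1] used it to reprove Theorem 1. These papers also treat surfaces with boundary, and Wakuda [W1, W2] has extended their results.

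The proof in [K2] is the simplest earlier proof of Theorem 1 that I know. It has four ingredients:

1. brackets with the powers $\alpha^n$ of a simple geodesic, compared as $n$ varies;
2. the axis and the trigonometric length formula for a product of two hyperbolic isometries;
3. monotonicity of angles under twist deformations in Teichmüller space, which controls the signs;
4. a case analysis of two zigzag paths with a common axis, which produces a crossing of smaller angle.

### What is new

The proof below replaces these four ingredients with one normal form, in which the bracket can be read off exactly. It uses a single hyperbolic metric and no trigonometry. It also gives a stronger statement.

On a hyperbolic surface, say that a class $\gamma$ *crosses* a simple closed geodesic $\alpha$ if $\gamma$ is nontrivial and its closed geodesic meets $\alpha$ transversally at some point.

**Theorem 2.** *Let $\alpha$ be an oriented simple closed geodesic on a closed oriented hyperbolic surface, and let $z\in S^\bullet L$. Then $\{e_\alpha,z\}=0$ if and only if $z$ is a polynomial in the classes that do not cross $\alpha$.*

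For a single class $z=e_\gamma$, this is due to Goldman [Go, Theorem 5.17], and Chas [C] showed that no terms cancel in that case. I do not know an earlier source for general $z$: the arguments of [K1, K2] require $z$ to commute with higher powers of $\alpha$.

The plan of testing against simple curves and choosing an extremal crossing comes from [K1, CK, K2]. The normal form is a geometric counterpart of the cyclically reduced words in amalgams and HNN extensions used in [C]. Measuring twists between the feet of perpendiculars is familiar from Fenchel–Nielsen coordinates. The new step is to choose the crossing of largest twist. The resulting term of the bracket then shows where $\alpha$ was inserted.

Besides the definition of the bracket and elementary plane geometry, we quote two textbook facts.

* Every nontrivial free homotopy class on a closed hyperbolic surface contains a unique closed geodesic [FM, Proposition 1.3].
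* Two geodesics at positive distance in the hyperbolic plane $\mathbb H$ have a unique common perpendicular [B, Chapter 7].

## 2. Staircases

Let $\Sigma$ be hyperbolic, and let $\alpha:\mathbb R/\ell\mathbb Z\to\Sigma$ be a simple closed geodesic of length $\ell$, parametrized by arc length. We reserve the word *line* for a complete lift of $\alpha$ to $\mathbb H$. Since $\alpha$ has an embedded annular neighborhood, there is $d>0$ such that distinct lines are at distance at least $d$.

A *run* is a path $t\mapsto\alpha(x+ts)$, $0\le t\le1$. Its *twist* is its signed length $s$, which may be any real number, including zero. A *riser* is a nonconstant oriented geodesic arc that meets $\alpha$ exactly at its two ends and is perpendicular to $\alpha$ there. It may intersect itself.

A *staircase* is a closed path
$$\sigma=u_1v_1u_2v_2\cdots u_kv_k,\qquad k\ge1,$$
with runs $u_i$ and risers $v_i$, which changes sides at every run. That is, $v_{i-1}$ arrives on one side of $\alpha$ and $v_i$ leaves on the other, with indices taken modulo $k$. We identify staircases that differ by a cyclic renumbering.

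Let $\varepsilon_i(\sigma)=\pm1$ be the sign of a crossing of $\alpha$ from the side of $v_{i-1}$ to the side of $v_i$. Let $\sigma^{[i]}$ be obtained from $\sigma$ by adding $\ell$ to the twist of $u_i$. The endpoints of $u_i$ do not change, so $\sigma^{[i]}$ is again a staircase.

**Lemma.**

(a) *Every class that crosses $\alpha$ contains a staircase.*

(b) *Freely homotopic staircases are equal.*

(c) *For every staircase $\sigma$,*
$$[e_\alpha,e_\sigma]=\sum_{i=1}^k\varepsilon_i(\sigma)\,e_{\sigma^{[i]}}.$$

*Proof.* (a) Cut the closed geodesic of the class each time it crosses $\alpha$. Each resulting arc lifts to a segment that joins two distinct lines $A,B$ and meets no other line. A third line meeting the common perpendicular of $A$ and $B$ would separate $A$ from $B$, and so would meet the segment. Hence the common perpendicular projects to a riser.

Homotope the segment, keeping its ends fixed, to the path that follows $A$, then the perpendicular, then $B$. Do this for every arc, and tighten the paths along $\alpha$ to runs. Each riser leaves and reaches $\alpha$ on the same sides as the arc it replaces, so the result is a staircase.

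(b) Lift a free homotopy between staircases $\sigma$ and $\tau$. This gives lifts $\tilde\sigma,\tilde\tau:\mathbb R\to\mathbb H$ and a deck transformation $h$ with
$$\tilde\sigma(t+1)=h\tilde\sigma(t),\qquad \tilde\tau(t+1)=h\tilde\tau(t).$$
The distance from $\tilde\sigma(t)$ to $\tilde\tau(t)$ is periodic, hence bounded.

Let $A_i$, $i\in\mathbb Z$, be the lines containing the successive runs of $\tilde\sigma$. Consecutive lines are distinct, because a geodesic perpendicular to a line never returns to it. Since $\sigma$ changes sides at every run, $A_i$ separates $A_{i-1}$ from $A_{i+1}$.

Let $H_i$ be the closed half-plane bounded by $A_i$ that contains $A_{i+1}$. Then $H_{i+1}$ misses $A_i$, so $H_{i+1}\subsetneq H_i$. A path from $A_i$ to $A_j$ must therefore meet all the lines of intermediate index, and so has length at least $|i-j|d$.

It follows that $\tilde\sigma(t)$ goes arbitrarily deep into $H_i$ as $t\to+\infty$, and arbitrarily deep into its complement as $t\to-\infty$. The same holds for $\tilde\tau$, which stays at bounded distance. So $\tilde\tau$ crosses every $A_i$, in the same direction as $\tilde\sigma$. By symmetry, the two lifts determine the same chain of half-planes, and hence the same sequence of lines.

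This sequence determines the lifted staircase: the risers are the common perpendiculars of consecutive lines, and the runs join their feet. Thus $\tilde\sigma$ and $\tilde\tau$ have the same sequence of runs and risers. For both, one circuit of the closed curve is the shift of this sequence by $h$. Hence $\sigma=\tau$.

(c) Tilt each run slightly, so that it starts on the side of the preceding riser, crosses $\alpha$ once, and ends on the side of the next riser. The resulting curve has exactly $k$ crossings with $\alpha$, with signs $\varepsilon_i(\sigma)$. Insert a copy of $\alpha$ at the $i$th crossing and undo the tilts. This replaces $u_i$ by a path along $\alpha$ whose signed length is larger by $\ell$. Tightening that path gives $\sigma^{[i]}$. ∎

## 3. Proof of Theorem 2

Write $\partial_\gamma=\partial/\partial e_\gamma$, and say that $\gamma$ *occurs* in $z$ if $\partial_\gamma z\neq0$. In any genus, the Leibniz rule gives
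$$\{e_\alpha,z\}=\sum_\gamma(\partial_\gamma z)\,[e_\alpha,e_\gamma].$$
Applying $\partial_\delta$ gives the following test.

> $(*)$ Suppose that a class $\delta$ does not occur in $z$. Suppose also that, among the classes $\gamma$ occurring in $z$, there is exactly one for which the coefficient $c$ of $e_\delta$ in $[e_\alpha,e_\gamma]$ is nonzero. Then $\partial_\delta\{e_\alpha,z\}=c\,\partial_\gamma z\neq0$.

A class that does not cross $\alpha$ is trivial, or is a power of $\alpha$, or has a geodesic disjoint from $\alpha$. In each case it can be moved off $\alpha$, so it commutes with $e_\alpha$. This proves the "if" direction.

Conversely, suppose that some class occurring in $z$ crosses $\alpha$. Let $X$ be the set of staircases whose classes occur in $z$. By parts (a) and (b) of the Lemma, $X$ is nonempty and finite, and all other classes occurring in $z$ commute with $e_\alpha$.

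Let $M$ be the largest twist of any run of any staircase in $X$. Suppose it is attained at the $i$th run of $\sigma\in X$, and put
$$\delta=\sigma^{[i]}.$$
The staircase $\delta$ has a run of twist $M+\ell>M$, so its class does not occur in $z$.

Suppose that $\tau^{[j]}$ is freely homotopic to $\delta$ for some $\tau\in X$ and some $j$. By (b), a cyclic renumbering identifies $\tau^{[j]}$ with $\sigma^{[i]}$. Every run of $\tau^{[j]}$ other than the $j$th has twist at most $M$. So the renumbering must match the $j$th run of $\tau^{[j]}$ with the $i$th run of $\sigma^{[i]}$. Subtracting $\ell$ from the twist of this run gives
$$\tau=\sigma\qquad\text{and}\qquad\varepsilon_j(\tau)=\varepsilon_i(\sigma).$$

By (c), $e_\delta$ therefore does not appear in $[e_\alpha,e_\tau]$ for $\tau\in X\setminus\{\sigma\}$. It appears in $[e_\alpha,e_\sigma]$ at least once, and always with the same sign, so its coefficient there is nonzero. (It appears more than once when $\sigma$ is a proper power.) By $(*)$, $\{e_\alpha,z\}\ne0$. ∎

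## 4. Proof of Theorem 1

Let $z$ be Poisson central. We must show that no nontrivial class occurs in $z$. For $g=0$ there are no nontrivial classes.

**Genus one.** The classes are the vectors of $\mathbb Z^2$. Every term of $[e_u,e_v]$ has class $u+v$, and the signs add up to the algebraic intersection number. So, in a suitably oriented basis,
$$[e_u,e_v]=\det(u,v)\,e_{u+v}.$$
Suppose the finite set $V$ of nonzero vectors occurring in $z$ is nonempty. Choose $u\in\mathbb Z^2$ with $\det(u,v)\ne0$ for all $v\in V$, and then choose $v\in V$ maximizing the dot product $u\cdot v$. The vector $\delta=u+v$ is nonzero and is not in $V$. By $(*)$, $\{e_u,z\}\ne0$, a contradiction.

**Genus at least two.** By Theorem 2, it suffices to find a hyperbolic metric in which every nontrivial class crosses some simple closed geodesic. This is standard, and we include a proof.

Build $\Sigma$ by gluing opposite sides of the regular hyperbolic $4g$-gon with angles $\pi/(2g)$. The vertices become a single point $p$, and the sides become simple loops $\alpha_1,\dots,\alpha_{2g}$ that meet only at $p$. The half-turn of the polygon induces an orientation-preserving isometry of $\Sigma$ of order two. It fixes $p$, so its derivative at $p$ is $-1$. It also reverses each $\alpha_j$. Hence the two ends of $\alpha_j$ leave $p$ in opposite directions, and $\alpha_j$ is a simple closed geodesic.

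A closed geodesic cannot stay in the interior of the polygon, so it meets some $\alpha_j$. Either it crosses $\alpha_j$, or it runs along $\alpha_j$ and crosses the other loops at $p$. So every nontrivial class crosses one of the $\alpha_j$. Since $z$ commutes with every $e_{\alpha_j}$, Theorem 2 gives $z\in\mathbb C[e_1]$. ∎

## 5. Remarks

1. For $g\ge2$, the proof shows that the common centralizer of the $2g$ elements $e_{\alpha_1},\dots,e_{\alpha_{2g}}$ is already $\mathbb C[e_1]$.
2. The coefficient $c$ in $(*)$ is a nonzero integer. So both theorems hold, with the same proofs, over any commutative ring whose additive group is torsion-free.
3. The test $(*)$ applies equally to rational functions $z$ of the $e_\gamma$. So the Poisson center of the field of fractions of $S^\bullet L$ is $\mathbb C(e_1)$.

## References

[B] A. F. Beardon, *The Geometry of Discrete Groups*, Graduate Texts in Mathematics 91, Springer, 1983.

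[C] M. Chas, *Minimal intersection of curves on surfaces*, Geom. Dedicata 144 (2010), 25–60. arXiv:0706.2439.

[CK] M. Chas and A. Kabiraj, *The Lie bracket of undirected closed curves on a surface*, Trans. Amer. Math. Soc. 375 (2022). arXiv:1910.08991.

[E] P. Etingof, *Casimirs of the Goldman Lie algebra of a closed surface*, Int. Math. Res. Not. (2006). arXiv:math/0407505.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Go] W. M. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. 85 (1986), 263–302.

[K1] A. Kabiraj, *Center of the Goldman Lie algebra*, Algebr. Geom. Topol. 16 (2016), 2839–2849. arXiv:1412.2331.

[K2] A. Kabiraj, *Center of Poisson and skein algebras associated to loops on surfaces*, arXiv:2011.08283.

[W1] A. Wakuda, *A generalization of the Center Theorem of the Thurston–Wolpert–Goldman Lie algebra*, arXiv:2401.03133.

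[W2] A. Wakuda, *Separability criteria for loops via the Goldman bracket*, arXiv:2511.18503.
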